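# EXACT STRING LOOP THRESHOLD CORRECTIONS TO THE QUARTIC AND HIGHER GAUGE INTERACTIONS IN ORBIFOLD MODELS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moduli-independent one-loop corrections to the higher order gauge interactions of $\mathcal N=1$ heterotic orbifolds are evaluated analytically. We expand the Kiritsis–Kounnas magnetic background in a variable for which the integrand has a finite flat space limit at every order. For every symmetric abelian orbifold, each coupling $F^{2p}$ with $p\ge2$ is then a finite sum over low-lying levels, with coefficients given by absolutely convergent series. For the point groups $Z_3$, $Z_4$, $Z_6$-I, $Z_6$-II, $Z_3\times Z_3$ and $Z_2\times Z_4$, with arbitrary shifts and discrete Wilson lines, we obtain the $F^4$ correction in closed form. It involves only logarithms and values of a Dirichlet $L$-function and its derivative. For $Z_3$ it can be read off from the massless spectrum.

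## 1 INTRODUCTION

A heterotic vacuum determines all the couplings of its low energy action, but few one-loop couplings are known exactly. The classic examples rely on extended supersymmetry, which cancels the right-moving oscillators. This is the case for the moduli-dependent gauge thresholds [1], and for the quartic gauge interactions of vacua with sixteen supercharges [2, 3].

No such cancellation occurs in the completely twisted sectors of an $\mathcal N=1$ orbifold. These sectors supply the moduli-independent corrections, which for the gauge coupling constants were computed numerically in [4, 5, 6]. Chemtob [7] surveyed sixteen orbifold models, using the curvature regulator of Kiritsis and Kounnas [8], and extended the calculation to the quartic interactions.

The quartic problem was left partly open in [7]. The integrand contained positive powers of the regulator level, which were discarded. The integrals were numerical, and their dependence on the gauge group followed no identified rule. Four-point integrands with reduced supersymmetry have since been simplified [9], but we know of no analytic evaluation of this coupling.

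We obtain three results.

1. The integrand at every order in the magnetic field has a finite flat space limit, eq. (7).
2. The integral at every order $2p\ge4$, for every symmetric abelian orbifold, is given by eq. (11).
3. For six point groups the quartic correction has the closed form (13). For all $Z_3$ models this reduces to eq. (16).

Flat magnetic backgrounds of the heterotic string were solved by Russo and Tseytlin [10], and their relation to the curved ones was discussed in [8]. Our integration method uses Stokes' theorem for regularized Petersson products [11], and Poincaré series as in [12]. Differentiating an Eisenstein series with respect to its spectral parameter is an idea taken from [13]. A Rademacher expansion for general modular integrals was given in [14].

The special difficulty here is that the left-moving factor has weight three and a term in $1/\tau_2^2$. It cannot be decomposed into modular derivatives of weakly holomorphic forms, as is done at negative weight in [12]. This obstruction produces the logarithms in our answer.

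Section 2 derives the integrand and states the general formula. Section 3 contains the closed forms, and Section 4 our conclusions. The zero-mode sums, the modular integrals and the Eisenstein coefficients are worked out in Appendices A.1, A.2 and A.3.

## 2 Background field approach to all orders

### 2.1 Conformal field theory aspects

We consider a symmetric toroidal orbifold with abelian point group $P\subset SU(3)$ of exponent $N$. The shifts, discrete Wilson lines and discrete torsion are subject only to modular invariance [15]. An element $g\in P$ has twist vector $v_i(g)$, with $\sum_iv_i=0$.

A sector $\sigma=(g,h)$ is *completely twisted* if no complex plane is fixed by both $g$ and $h$. All sums over $\sigma$ run over these sectors.

The magnetic field points along a unit vector $\xi$ of the sixteen-dimensional Cartan subalgebra. The charge is $Q=\xi\cdot p_L$, with roots normalized to $p_L^2=2$. We write $e(x)=e^{2\pi ix}$ and $q=e(\tau)$.

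#### 2.1.1 Marginal deformation

Space is replaced by the $SO(3)_{k/2}$ model. Put $K=k+2$, and let $\bar J=\bar Q+\bar I_3$ be the right-moving angular momentum, with $\bar Q$ its fermionic part. A field $F=\sinh\psi$ shifts both conformal weights by [7, 8]

$$
\delta L_0=\sinh^2\frac\psi2\,\Big(\frac{\bar J^2}{K}+\frac{Q^2}{2}\Big)+\sinh\psi\,\frac{\bar JQ}{\sqrt{2K}} . \tag{1}
$$

Let $He_n$ be the Hermite polynomials, defined by $e^{tx-t^2/2}=\sum_n He_n(x)t^n/n!$. Mehler's formula reads

$$
\sum_n\frac{r^n}{n!}He_n(x)He_n(x')=\frac1{\sqrt{1-r^2}}\exp\frac{2rxx'-r^2(x^2+x'^2)}{2(1-r^2)} .
$$

Choose $x=\sqrt{8\pi\tau_2/K}\,\bar J$, $x'=\sqrt{4\pi\tau_2}\,Q$ and $r=-\rho$, where $\rho=\tanh(\psi/2)$. This gives the operator identity

$$
e^{-4\pi\tau_2\delta L_0}=\sqrt{1-\rho^2}\;\sum_{n\ge0}\frac{(-\rho)^n}{n!}He_n(x)He_n(x') . \tag{2}
$$

Both factors have a geometric meaning. The sigma-model field strength $H$ of [7] equals $\rho/\sqrt2$, and $\sqrt{1-2H^2}$ is the ratio of the deformed to the undeformed volume. We therefore divide by this factor and expand in the magnetic field $B$ defined by

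$$\rho=\alpha'B\sqrt{K/8}.$$

With this normalization the linear term of (2) is the usual magnetic moment coupling, $-2\pi\alpha'\tau_2BQ\bar J$.

If one expands in $F$ instead, the coefficient of $F^4$ in (2) is

$$
\tfrac1{384}He_4(x)He_4(x')-\tfrac5{64}He_2(x)He_2(x')+\tfrac7{128} . \tag{3}
$$

We show below that the trace of $He_n(x)$ scales as $K^{-n/2}$. The last two terms of (3) are thus enhanced by $K$ and $K^2$ relative to the first. They are the quadratic coupling and the vacuum energy, re-expanded in $F$. This is the origin of the positive powers of $k$ in the quartic integrand of [7].

#### 2.1.2 Partition function

The generating function of the $He_n(x)$ inserts $\exp(2\pi i\nu\bar J+\pi K\nu^2/4\tau_2)$ in the trace. Appendix A.1 shows that the Gaussian factor cancels against the sum over $SO(3)$ spins. At fixed $\tau$, the corrections are exponentially small in $K$.

The right-moving trace in sector $\sigma$ is then proportional to the complex conjugate of the even part in $\nu$ of

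$$
\mathcal H_\sigma(\nu)=2\pi i\nu\,\frac{\vartheta_1(\nu/2)}{\vartheta_1(\nu)}\prod_{i=1}^3\frac{\vartheta_1(z_i+\nu/2)}{\vartheta_1(z_i)},\qquad z_i=v_i(h)+\tau v_i(g). \tag{4}
$$

We write this even part as $\sum_{p\ge1}G^{(2p)}_\sigma(\tau)\,(i\pi\nu)^{2p}/(2p)!$.

A matrix $M=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL(2,Z)$ acts on sectors by $(g,h)M=(g^ah^c,g^bh^d)$. We call $f_\sigma$ a *family of weight* $w$ if

$$f_\sigma(M\tau)=(c\tau+d)^wf_{\sigma M}(\tau).$$

Then $G^{(2p)}$ is a holomorphic family of weight $w=2p-1$, and it is bounded at the cusp. Call its value there $\gamma_\sigma$. For $p=2$, Appendix A.1 gives

$$
\gamma_\sigma=\begin{cases}
+1\text{ or }-1,& g\text{ fixes no plane and }\sum_i\{v_i(g)\}=1\text{ or }2,\\
i\cot\pi v_j(h),& g\ne1\text{ fixes plane }j,\\
i\big[3\prod_i\cot\pi v_i(h)-2\sum_i\cot\pi v_i(h)\big],& g=1,
\end{cases}\tag{5}
$$

where braces denote fractional parts.

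The rest of the sector trace is holomorphic in $\tau$. With $Q^j$ inserted, we write it as

$$\Phi^{(j)}_\sigma=\sum_n\Phi^{(j)}_\sigma[n]\,q^n,\qquad n\in Z/N,\quad n\ge-1 .$$

It contains the left-moving oscillators, the gauge lattice, the sum over fixed points and all constant phases. The normalization of (4) implies that, for $g=1$,

$$\Phi^{(j)}_\sigma=i\prod_i\big(2\sin\pi v_i(h)\big)\,{\rm Tr}_L\big(hQ^jq^{L_0-1}\big).$$

When $g$ fixes no plane, the prefactor is instead the sign in the first line of (5).

Modular invariance of the orbifold means that $\sum_j(2\pi i\zeta)^j\Phi^{(j)}/j!$ transforms as a Jacobi form of weight $-1$ and index $\frac12$. Multiplication by $e^{\pi\zeta^2/2\tau_2}$ removes its anomaly. Hence

$$
\hat\Phi^{(2p)}_\sigma=\sum_{j=0}^p\frac{\epsilon_j\,\Phi_\sigma^{(2p-2j)}}{(-4\pi\tau_2)^j},\qquad \epsilon_j=\frac{(2p)!}{2^jj!\,(2p-2j)!}, \tag{6}
$$

is a family of weight $w$. This is precisely the trace of $(4\pi\tau_2)^{-p}He_{2p}(x')$.

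### 2.2 Vacuum functional and threshold corrections

The vacuum functional per unit volume is $\frac12(4\pi^2\alpha')^{-2}\int_{\mathcal F} d^2\tau\,\tau_2^{-3}\,{\rm Tr}(\cdots)$, where $\mathcal F$ is the fundamental domain. We insert (2), (4) and (6). As in [7], the limit $K\to\infty$ is taken in the integrand, and the massless modes are separated afterwards. The completely twisted sectors contribute

$$
\mathcal L=\frac1{32\pi^4\alpha'^2}\sum_{p\ge1}\frac{(\pi\alpha'B)^{2p}}{(2p)!}\,I_{2p},\qquad
I_{2p}=\frac1{|P|}\sum_\sigma\int_{\mathcal F}\frac{d^2\tau}{\tau_2^2}\,\tau_2^{w}\,\hat\Phi_\sigma^{(2p)}\,\overline{G^{(2p)}_\sigma}. \tag{7}
$$

Each order is separately modular invariant, and no power of $K$ remains. The quartic term is $\alpha'^2B^4I_4/768$.

As a check of the normalization, a chiral multiplet of mass $M_0$ together with its conjugate states gives $I_4=2Q^4\int_0^\infty d\tau_2\,\tau_2e^{-\pi\alpha'M_0^2\tau_2}$. Hence $\mathcal L=Q^4B^4/384\pi^2M_0^4$. This is the Euler–Heisenberg value for half a Dirac fermion and one complex scalar, since $\frac1{720}+\frac7{5760}=\frac1{384}$.

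Cut the fundamental domain off at $\tau_2=T$. Only massless states contribute at large $T$, and we define the threshold correction $\Delta_{2p}$ by

$$
I_{2p}(T)=\sum_{j=0}^p\mu_j\frac{T^{w-1-j}}{w-1-j}+\Delta_{2p}+o(1),\qquad
\mu_j=\frac{\epsilon_j}{(-4\pi)^j|P|}\sum_\sigma\bar\gamma_\sigma\Phi_\sigma^{(2p-2j)}[0]. \tag{8}
$$

For $p=j=2$ the fraction is to be read as $\ln T$.

One may instead subtract the massless integrand over all of $\mathcal F$, which defines a correction $\Delta'_{2p}$. Integrating $\mu_0\tau_2+\mu_1+\mu_2/\tau_2$ down to the unit circle gives

$$
\Delta_4'=\Delta_4+\tfrac{11}{24}\mu_0+\Big(\tfrac\pi6+\tfrac{\sqrt3}4\Big)\mu_1+\Big(\ln\tfrac{3\sqrt3}2-1\Big)\mu_2 . \tag{9}
$$

### 2.3 General formula

Let $\mathsf T$ be the translation $\tau\to\tau+1$. Take $m\ge0$ in $Z/N$, and a vector $u_\sigma$ that is odd under $\sigma\to\sigma^{-1}$ and satisfies $u_{\sigma\mathsf T}=e(m)u_\sigma$. The associated Poincaré series and Kloosterman sums are

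$$
\mathcal P_{m,u,\sigma}=\frac12\sum_{M\in\langle\mathsf T\rangle\backslash SL(2,Z)}\frac{u_{\sigma M^{-1}}\,e(mM\tau)}{(c\tau+d)^{w}},\qquad
{\rm Kl}_\sigma(m,n;c)=\frac1N\sum_{\substack{d\bmod Nc\\(c,d)=1}}\bar u_{\sigma M^{-1}}\,e\Big(\frac{nd-ma}{c}\Big). \tag{10}
$$

For $w\ge3$ the series converge absolutely, and those with $m>0$ span the cusp forms [16]. The difference $G^{(2p)}-\mathcal P_{0,\gamma}$ is a cusp form. There is therefore a finite decomposition

$$G^{(2p)}=\sum_m\mathcal P_{m,u^m},\qquad u^0=\gamma .$$

The vectors $u^m$ follow from matching finitely many Fourier coefficients of (4). They depend on $P$ and $p$, but not on the gauge embedding or on $\xi$.

Our general result, proved in Appendix A.2, is that for all $p\ge2$

$$
\boxed{\begin{aligned}
\Delta_{2p}=\frac1{|P|}\sum_{\sigma}\sum_{j=0}^p\epsilon_j\Bigg\{&\sum_{m>0}\bar u^m_\sigma\,\frac{(-m)^j\kappa'_j}{(4\pi m)^{w-1}}\,\Phi_\sigma^{(2p-2j)}[m]\\
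-\,\frac{i^w\pi}{2^{w-2}}&\sum_{m\ge0}\,\sum_{0\le n\le1}n^j\,\Phi_\sigma^{(2p-2j)}[-n]\sum_{c\ge1}\frac{{\rm Kl}_\sigma(m,n;c)}{c^w}\sum_{r\ge0}\frac{\kappa_j\,(4\pi^2mn/c^2)^r}{r!\,(r+w-1)!}\Bigg\}.
\end{aligned}}\tag{11}
$$

Here ${\rm Kl}$ is formed with $u^m$, and only $j=0$ contributes when $n=0$. The constants are $\kappa_j=\kappa_j'=(w-2-j)!$, except for $p=j=2$, where

$$
\kappa_2=\ln\frac{\pi n}{c^2}+\gamma_E-2\sum_{l=1}^{r+2}\frac1l,\qquad \kappa_2'=-\gamma_E-\ln4\pi m .
$$

The sums over $m$ and $n$ are finite. The sum over $c$ converges absolutely because ${\rm Kl}=O(c)$. The whole massive tower has thus been replaced by the unphysical left-moving tachyons, the massless level, and finitely many positive levels $m$.

## 3 Results for orbifold models

### 3.1 Closed form of the quartic correction

Let $P$ be one of

$$Z_3,\quad Z_4,\quad Z_6\text{-I},\quad Z_6\text{-II},\quad Z_3\times Z_3,\quad Z_2\times Z_4 .$$

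Appendix A.3 shows that no cusp form of weight three exists in these cases. Only $m=0$ then survives in (11), and the sum over $c$ can be done.

Let $\chi$ be the unique odd character modulo $N$. Put $\lambda_\sigma(c,d)=\bar\gamma_{\sigma M^{-1}}$ if $(c,d)$ is congruent modulo $N$ to the bottom row of $M$. Put $\lambda_\sigma(c,d)=0$ if $\gcd(c,d,N)>1$. Then, by Appendix A.3,

$$
D_\sigma(n,s)\equiv\sum_{c\ge1}\frac{{\rm Kl}_\sigma(0,n;c)}{c^{3+2s}}=\frac1{L(3+2s,\chi)}\sum_{c\,|\,Nn}\frac{\tilde\lambda_\sigma(c,Nn/c)}{c^{2+2s}}, \tag{12}
$$

where $\tilde\lambda_\sigma(c,r)=\frac1N\sum_{d\bmod N}\lambda_\sigma(c,d)\,e(rd/N)$.

For $n>0$ the last sum is finite. For $n=0$ it runs over all $c\ge1$ and, at $s=0$, gives an algebraic multiple of $L(2,\chi)$. Equation (11) becomes

$$
\boxed{\begin{aligned}
\Delta_4=\frac{i\pi}{4|P|}\sum_\sigma\sum_{0\le n\le1}\Big\{&D_\sigma(n,0)\big(\Phi^{(4)}_\sigma[-n]+6n\,\Phi^{(2)}_\sigma[-n]\big)\\
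&+3n^2\,\Phi^{(0)}_\sigma[-n]\,\big(\gamma_E-3+\ln\pi n+\partial_s\big)D_\sigma(n,s)\big|_{s=0}\Big\}.
\end{aligned}}\tag{13}
$$

The derivation also yields a sum rule,

$$
\sum_\sigma\Big\{\bar\gamma_\sigma\Phi_\sigma^{(0)}[0]+4\pi^3i\sum_{n>0}n^2D_\sigma(n,0)\,\Phi^{(0)}_\sigma[-n]\Big\}=0. \tag{14}
$$

The summands of (13) and (14) are invariant under $\sigma\to\sigma\mathsf T$ and $\sigma\to\sigma^{-1}$. One representative of each class is therefore enough.

### 3.2 The $Z_3$ orbifolds

Take $v=(1,1,-2)/3$ and label $(\theta^\alpha,\theta^\beta)$ by $(\alpha,\beta)$. Equation (5) gives $\gamma_{(1,\beta)}=1$ and $\gamma_{(0,1)}=-5i/\sqrt3$. Writing $\delta[\cdot]$ for an indicator, with congruences modulo 3,

$$
\lambda_\sigma(c,d)=\chi(\alpha d-\beta c)+\frac{5i}{\sqrt3}\sum_{t=\pm1}t\,\delta\big[(c,d)\equiv t(\alpha,\beta)\big].
$$

The classes of $(0,1)$ and $(1,0)$ contain 2 and 6 sectors. Their finite Fourier transforms are

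$$
\tilde\lambda_{(0,1)}=-\chi(c)\,\delta[r\equiv0]-\tfrac53\chi(r)\,\delta[c\equiv0],\qquad
\tilde\lambda_{(1,0)}=\tfrac i{\sqrt3}\big[\chi(r)+\tfrac53\chi(c)\big].
$$

The left-moving levels in the twisted sector are $p_L^2/2+N_L-\frac23$, with $p_L^2\in\frac23Z$. We need the following data.

- $U_j$ is the trace of $\theta Q^j$ on the untwisted left-moving states of level zero. For $j=2,4$ it is the sum of $Q^j$ over the unbroken roots, minus the sum over one untwisted family. If that family has $n_U$ charged states and the gauge group has dimension $d_G$, then $U_0=d_G-n_U-1$.
- $T_j$ is the sum of $Q^j$ over the massless twisted chiral multiplets.
- $f$ is the number of fixed points whose local shift is a lattice vector.
- $S_j$ is the sum of $Q^j$ over twisted states of level $-\frac13$. These are the weights with $p_L^2=\frac23$ at all fixed points, together with $3f$ neutral oscillator states.

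Each weight with $p_L^2=\frac23$ gives three massless oscillator states. All these data are therefore visible in the massless spectrum.

The ingredients of (13) are:

| $\sigma$ | $n$ | $\Phi^{(j)}_\sigma[-n]$ | $L(3+2s,\chi)\,D_\sigma(n,s)$ |
|---|---|---|---|
| $(0,1)$ | $0$ | $-3\sqrt3\,i\,U_j$ | $-L(2+2s,\chi)$ |
| $(0,1)$ | $1$ | $-3\sqrt3\,i\,\delta_{j0}$ | $-1-\frac5{27}3^{-2s}$ |
| $(1,0)$ | $0$ | $T_j$ | $\frac{5i}{3\sqrt3}L(2+2s,\chi)$ |
| $(1,0)$ | $1/3$ | $S_j$ | $\frac{8i}{3\sqrt3}$ |
| $(1,0)$ | $2/3$ | $f\,\delta_{j0}$ | $\frac{2i}{3\sqrt3}\big(1-2^{-2-2s}\big)$ |

With $L(3,\chi)=4\pi^3/81\sqrt3$, the sum rule (14) reads

$$
A\equiv10U_0+2T_0=576+48S_0+36f . \tag{15}
$$

Substituting in (13), and using (15) to collect the logarithms, we find for every $Z_3$ model

$$
\boxed{\;\pi^2\Delta_4=-\frac{27}8L(2,\chi)\,(9U_4+5T_4)-27\,(S_4+2S_2)+\frac{3A}{16}\Lambda-\frac{297}4\ln3-\frac{45}4f\ln2\;}\tag{16}
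$$

where

$$
\Lambda=3-\gamma_E-\ln\frac\pi3+2\,\frac{L'(3,\chi)}{L(3,\chi)} .
$$

The massless coefficients in (8) are

$$\mu_0=10U_4+2T_4,\qquad \mu_1=-\frac3{2\pi}(10U_2+2T_2),\qquad \mu_2=\frac{3A}{16\pi^2}.$$

Equation (15) tests the signs and normalizations, since its two sides involve different levels. The five embeddings without Wilson lines all satisfy it:

| Gauge group | $U_0$ | $T_0$ | $S_0$ | $f$ | $A$ |
|---|---|---|---|---|---|
| $E_8\times E_8$ | 495 | 243 | 81 | 27 | 5436 |
| $E_6\times SU(3)\times E_8$ | 252 | 972 | 81 | 0 | 4464 |
| $E_7\times SO(14)\times U(1)^2$ | 90 | 486 | 27 | 0 | 1872 |
| $(E_6\times SU(3))^2$ | 9 | 243 | 0 | 0 | 576 |
| $SU(9)\times SO(14)\times U(1)$ | 9 | 243 | 0 | 0 | 576 |

The groups $E_8$, $E_6$ and $SU(3)$ have no independent quartic Casimir, so each such factor has a single correction. The next table evaluates (16) and (9), with $L(2,\chi)\simeq0.78130$ and $\Lambda\simeq2.5470$. The slope parameter is $b_a=\frac32U_2-\frac12T_2$.

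| Model | Factor | $b_a$ | $U_2,U_4$ | $T_2,T_4$ | $S_2,S_4$ | $\Delta_4$ | $\Delta_4'$ |
|---|---|---|---|---|---|---|---|
| $E_8\times E_8$ | $E_8$ | 90 | 60, 36 | 0, 0 | 0, 0 | 146.9 | 33.1 |
| standard | $E_8$ | 90 | 60, 36 | 0, 0 | 0, 0 | 121.2 | 8.3 |
| standard | $E_6$ | −72 | 6, 9 | 162, 81 | 0, 0 | 77.9 | 14.2 |
| standard | $SU(3)$ | −72 | −21, −9/2 | 81, 81/2 | 27, 27/2 | −20.2 | 14.4 |
| $(E_6\times SU(3))^2$ | $E_6$ | 9 | 6, 9 | 0, 0 | 0, 0 | −2.0 | 11.3 |
| $(E_6\times SU(3))^2$ | $SU(3)$ | −72 | −21, −9/2 | 81, 81/2 | 0, 0 | −23.7 | 14.3 |

In the standard embedding, for example,

$$
\Delta_4(E_6)-\Delta_4(E_8)=-\frac{2187}{4\pi^2}\,L(2,\chi).
$$

Within each model, $\Delta_4'$ grows with $-b_a$, which agrees with the trend noticed in [7]. The correction is not, however, a function of the slope and the level. The standard $E_6$ and $SU(3)$ factors share both, and yet their corrections differ in either scheme.

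Since $\xi$ is arbitrary, (16) also gives the cross terms between different group factors for parallel magnetic fields. For a vector $\xi$ of any length, multiply $S_2$ by $\xi^2$ and the charge-independent terms by $(\xi^2)^2$.

### 3.3 The $Z_4$ orbifolds

For $v=(1,1,-2)/4$, eq. (5) gives $\gamma_{(1,\beta)}=1$, $\gamma_{(2,1)}=0$ and $\gamma_{(0,1)}=-4i$. The classes of $(0,1)$, $(2,1)$ and $(1,0)$ contain 2, 2 and 8 sectors. With congruences modulo 4,

$$
\begin{aligned}
\tilde\lambda_{(0,1)}&=-\chi(c)\,\delta[r\equiv0]-2\chi(r)\,\delta[c\equiv0],\\
\tilde\lambda_{(2,1)}&=-\chi(c)\,\delta[r\equiv2]-2\chi(r)\,\delta[c\equiv2],\\
\tilde\lambda_{(1,0)}&=i\big[\chi(c)+\tfrac12\chi(r)\big].
\end{aligned}
$$

Here $L(3,\chi)=\pi^3/32$, and $L(2,\chi)$ is Catalan's constant $\mathcal G$. The massless term of (13) is

$$-\frac{16\,\mathcal G}{\pi^2}\,(U_4+T_4),$$

with $U_4$ the trace of $\theta Q^4$ as before and $T_4$ summed over the $\theta$-twisted chiral multiplets. The tachyonic terms follow from the finite divisor sums in (12).

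## 4 Discussion and conclusions

The moduli-independent quartic correction receives contributions from the whole massive spectrum. It is nevertheless fixed by finitely many levels, because supersymmetry reduces the right-moving trace to a holomorphic modular form. When that form is an Eisenstein series, only the massless and tachyonic levels are needed. For $Z_3$, eq. (16) replaces a numerical integration for each model by a sum over its massless states.

Our numbers should not be compared entry by entry with those of [7]. That work dropped positive powers of $k$ from (3) and used a classical angular average for $\bar I_3^4$. We have used the first term of (3), evaluated with the exact characters.

The results have three limitations.

- For the remaining point groups, including $Z_7$, $Z_8$ and $Z_{12}$, cusp forms can occur. Equation (11) is then exact and convergent, but we have not summed it in closed form.
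- Sectors that leave a plane fixed give moduli-dependent contributions, which we have not computed. For $Z_3$ there is only the $\mathcal N=4$ sector, which gives one third of the toroidal result [2, 3].
- We compute the action on a solution of the string equations, order by order in $B$. The coefficient of $B^4$ includes the gravitational back-reaction and does not separate operators related by field redefinitions. A redefinition $B\to B+{\rm const}\,\alpha'^2B^3$ would shift it by a multiple of the quadratic coupling. Equation (2) fixes this freedom.

## APPENDIX A

### A.1 Zero-mode operators

The $SU(2)_k$ characters are

$$\chi_l(\nu)=\sum_{\ell\equiv l+1\ (2K)}q^{\ell^2/4K}\,\frac{2\sin\pi\ell\nu}{\vartheta_1(\nu)} .$$

The $SO(3)$ partition function contains the diagonal terms with $l$ even, and terms pairing $l$ with $k-l$. The latter, and all terms with $|\ell|>K$, have $(\ell^2+\ell'^2)/4K\ge K/8$. They are exponentially small at fixed $\tau$.

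With $e(\nu\bar I_3)$ inserted, the remaining terms are

$$
\frac{1}{\eta^3\,\overline{\vartheta_1(\nu)}}\sum_{\ell\ {\rm odd}}\ell\sin(\pi\ell\nu)\,e^{-\pi\tau_2\ell^2/K}
=\frac{(K/\tau_2)^{3/2}}{4\eta^3\,\overline{\vartheta_1(\nu)}}\sum_{r\in Z}(-1)^r(\nu-r)\,e^{-\pi K(\nu-r)^2/4\tau_2},
$$

by Poisson summation. The terms with $r\ne0$ are again exponentially small, together with all their Taylor coefficients at $\nu=0$.

The Gaussian of the $r=0$ term cancels $e^{\pi K\nu^2/4\tau_2}$. Relative to $\nu=0$, what is left is the conjugate of $\nu\vartheta_1'(0)/\vartheta_1(\nu)$. This is independent of $K$, so the trace of $He_n(x)$ scales as $K^{-n/2}$.

The insertion $e(\nu\bar Q)$ gives the space-time fermions the argument $\nu$. Since $\sum z_i=0$, Riemann's identity turns the spin structure sum of $\vartheta_\alpha(\nu)\prod_i\vartheta_\alpha(z_i)$ into $\vartheta_1(\nu/2)\prod_i\vartheta_1(z_i+\nu/2)$. The even spin structures give the part even in $\nu$. Including the right-moving bosons, we obtain (4).

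In (4) the quadratic exponents of the theta functions cancel, so each $\vartheta_1$ may be replaced by the Weierstrass sigma function. The result is periodic in the $z_i$, subject to $\sum z_i=0$, and homogeneous of degree one in $\nu$, the $z_i$ and the periods. Hence $G^{(2p)}$ is a family of weight $2p-1$. It has no poles because no $z_i$ is a lattice point.

Now let $\tau_2\to\infty$, and put $\omega=\pi\nu/2$. The $i$-th ratio in (4) tends to

$$
\begin{cases}
e^{-i\omega(1+2\lfloor v_i(g)\rfloor)},& v_i(g)\notin Z,\\[2pt]
e^{-2i\omega v_i(g)}\big(\cos\omega+\sin\omega\cot\pi v_i(h)\big),& v_i(g)\in Z.
\end{cases}
$$

In all cases the product of the three ratios is $\cos\omega+\sin\omega\,(C\cos^2\omega+C'\sin^2\omega)$. The constants are:

- $C=C'=\mp i$ when $g$ fixes no plane and $\sum_i\{v_i(g)\}=1$ or $2$;
- $C=C'=\cot\pi v_j(h)$ when $g\neq1$ fixes plane $j$;
- $C=\sum_i\cot\pi v_i(h)$ and $C'=\prod_i\cot\pi v_i(h)$ when $g=1$.

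The last case uses $\sum_{i<j}\cot\pi v_i\cot\pi v_j=1$. The even part of $\mathcal H$ therefore tends to

$$i\pi\nu\tan\omega\,\big[C+(C'-C)\sin^2\omega\big].$$

Its quartic coefficient gives $\gamma=i(3C'-2C)$, which is (5).

### A.2 Modular integrals

By linearity it suffices to replace $G^{(2p)}$ by one series $\mathcal P_{m,u}$. We write $y=\tau_2$ and $\hat\Phi=\hat\Phi^{(2p)}$. Products of two families are understood to be summed over $\sigma$.

**Primitives.** The operator $\mathsf L=-2iy^2\partial_{\bar\tau}$ lowers the weight of a family by two. For $0<|s|\le\frac14$ and $0\le j\le p+1$, define

$$
\varphi_j(y)=\Gamma(w+s-j)\sum_{r\ge0}\binom{r+j-1}{r}\frac{(4\pi m)^r\,y^{w+s-j+r}}{\Gamma(w+s+r)} .
$$

Comparing coefficients shows that $\varphi_0=y^{w+s}$ and $y^2(\varphi_{j+1}'-4\pi m\varphi_{j+1})=\varphi_j$. Put

$$
E_{j,\sigma}=\frac12\sum_M\bar u_{\sigma M^{-1}}\,(c\tau+d)^{w-2j}\,e(-m\overline{M\tau})\,\varphi_j({\rm Im}\,M\tau).
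$$

The terms are $O(|c\tau+d|^{-w-2{\rm Re}\,s})$, so the series converges absolutely to a family of weight $2j-w$. It satisfies $\mathsf LE_{j+1}=E_j$. Moreover $E_0$ is regular at $s=0$, where it equals $y^w\overline{\mathcal P_{m,u}}$.

Since $\mathsf L^{p+1}\hat\Phi=0$, the weight two function

$$R=\sum_{j=0}^p\big((-\mathsf L)^j\hat\Phi\big)\,E_{j+1}$$

obeys $\mathsf LR=\hat\Phi E_0$. Stokes' theorem on the truncated domain $\mathcal F_T$ gives

$$
\int_{\mathcal F_T}\frac{d^2\tau}{y^2}\,\hat\Phi E_0=\int_{-1/2}^{1/2}R(\tau_1+iT)\,d\tau_1 . \tag{A.1}
$$

We evaluate the right side separately for $c=0$ and $c\ne0$.

**Terms with $c=0$.** These select level $m$ of $\hat\Phi$. By the same telescoping, their derivative in $T$ is $T^{w-2+s}e^{-4\pi mT}\,\bar u\,\hat\Phi[m]$. For ${\rm Re}\,s>0$ they vanish at $T=0$. They therefore equal

$$
\bar u\sum_j\frac{\epsilon_j\,\Phi^{(2p-2j)}[m]}{(-4\pi)^j}\int_0^Tdy\,y^{w-2-j+s}e^{-4\pi my}, \tag{A.2}
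$$

continued analytically in $s$.

For $m=0$, the constant term in $s$ is exactly the sum over $\mu_j$ in (8), up to the factor $1/|P|$. For $m>0$ the integral tends to $\Gamma(w-1-j+s)(4\pi m)^{j+1-w-s}$. Its constant term gives the first line of (11).

**Terms with $c\neq0$.** This part of $E_j$ grows at most as a power of $y$. The positive levels of $\hat\Phi$ are exponentially small, so they drop out as $T\to\infty$. Only the finitely many levels $-n\le0$ remain. On each of them

$$
(-\mathsf L)^j\hat\Phi\ \longrightarrow\ j!\,\epsilon_j\,(-4\pi)^{-j}\,\Phi^{(2p-2j)}[-n], \tag{A.3}
$$

up to $O(1/y)$.

We need the coefficient $A_j(n,y)$ of $q^n$ in this part of $E_j$. Write $M\tau=a/c-1/(c^2t)$ with $t=\tau+d/c$, and apply Poisson summation in each class of $d$ modulo $Nc$. This gives

$$
A_j(n,y)=\sum_{c\ge1}{\rm Kl}(m,n;c)\int_{{\rm Im}\,t=y}dt\;e(-nt)\,(ct)^{w-2j}\,e\Big(\frac m{c^2(t-2iy)}\Big)\,\varphi_j\Big(\frac y{c^2t(t-2iy)}\Big).
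$$

Suppose first that $n>0$. The integrand is analytic except on the cuts $-i[0,\infty)$ and $i[2y,\infty)$. Push the contour down to a fixed Hankel contour around the lower cut. There $e(-nt)$ decays exponentially, and the other factors are bounded by $c^{-w-2{\rm Re}\,s}$ times a power of $|t|$, uniformly for large $y$.

By dominated convergence we may let $y\to\infty$ under the sum and the integral. The second exponential tends to one, and the argument of $\varphi_j$ tends to $1/(-2ic^2t)$. Hankel's formula,

$$\int dt\,(-it)^{-\alpha}e(-nt)=\frac{(2\pi)^\alpha n^{\alpha-1}}{\Gamma(\alpha)},$$

then gives

$$
A_{j+1}(n,\infty)=-\frac{i^w\pi}{2^{w-2}}(-4\pi n)^j(\pi n)^s\sum_{c\ge1}\frac{{\rm Kl}(m,n;c)}{c^{w+2s}}\sum_{r\ge0}\binom{r+j}{r}\frac{\Gamma(w-1-j+s)\,(4\pi^2mn/c^2)^r}{\Gamma(w+r+s)\,\Gamma(j+1+r+s)} . \tag{A.4}
$$

For $n=0$, rescaling $t$ by $y$ shows that $A_{j+1}(0,y)=O(y^{-j-{\rm Re}\,s})$. Only $j=0$ survives, and that term is regular at $s=0$. Setting $s=0$, its limit follows from the residue at $t=0$:

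$$
\frac{y^{w-1}}{(w-1)\,c^{w}}\int_{{\rm Im}\,t=y}\frac{dt}{t\,(t-2iy)^{w-1}}=-\frac{i^w\pi}{2^{w-2}\,(w-1)\,c^w}.
$$

This is the $n=0$ term of (11).

**The limit $s\to0$.** The left side of (A.1) is regular at $s=0$. Its value there is the constant Laurent coefficient of the right side. For the terms with $n>0$ or $j>0$, the limits above are uniform on $|s|=\frac14$, so they commute with taking this coefficient.

Multiply (A.3) by (A.4). If $j<w-1$ we can set $s=0$, and we obtain the second line of (11) with $\kappa_j=(w-2-j)!$.

The only other case is $p=j=2$. The factor $\Gamma(s)$ then has a pole, and we use

$$
\frac{\Gamma(s)\,(\pi n/c^2)^s}{\Gamma(3+r+s)^2}=\frac1{(r+2)!^2}\Big[\frac1s+\ln\frac{\pi n}{c^2}+\gamma_E-2\sum_{l=1}^{r+2}\frac1l+O(s)\Big].
$$

This gives $\kappa_2$ and completes the proof of (11). The pole must cancel against that of (A.2). For $m=0$ this cancellation is the sum rule (14).

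### A.3 Eisenstein coefficients

**Absence of cusp forms.** A component of a cusp family is a cusp form for the stabilizer of $\sigma$. For the groups of Section 3.1, a completely twisted pair generates one of the groups in the table below, or $Z_2\times Z_2$. In the latter case the stabilizer contains $-1$, so forms of odd weight vanish.

By the valence formula, a nonzero form of weight three has a number of zeros equal to one quarter of the index in $PSL(2,Z)$. A cusp form needs at least one zero at each regular cusp, and half a zero at each irregular cusp.

| $\langle g,h\rangle$ | Stabilizer, up to conjugacy | Zeros available | Zeros needed |
|---|---|---|---|
| $Z_3$ | $\Gamma_1(3)$ | 1 | 2 |
| $Z_4$ | $\Gamma_1(4)$ | 3/2 | 5/2 |
| $Z_6$ | $\Gamma_1(6)$ | 3 | 4 |
| $Z_3\times Z_3$ | $\Gamma(3)$ | 3 | 4 |
| $Z_2\times Z_4$ | $\Gamma_1(4)\cap\Gamma(2)$ | 3 | 4 |

The four cusps in the last row are regular, because every element of that group has trace $2$ modulo $8$. In each row too few zeros are available. Hence $G^{(4)}=\mathcal P_{0,\gamma}$.

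**The Dirichlet series.** The function $\lambda_\sigma$ is well defined, because the bottom row determines $M$ modulo $N$ up to a power of $\mathsf T$, and $\gamma_{\sigma\mathsf T}=\gamma_\sigma$.

For $N=3,4,6$ the only units modulo $N$ are $\pm1$, and $\gamma$ is odd. Thus $\lambda_\sigma(lc,ld)=\chi(l)\lambda_\sigma(c,d)$ for every integer $l$. Multiplication by $L(3+2s,\chi)$ therefore removes the coprimality condition in the Kloosterman sum:

$$
L(3+2s,\chi)\,D_\sigma(n,s)=\sum_{c\ge1}\frac1{N\,c^{3+2s}}\sum_{d\bmod Nc}\lambda_\sigma(c,d)\,e(nd/c).
$$

Write $d=d_0+Nd_1$, with $d_1$ taken modulo $c$. The sum over $d_1$ equals $c$ if $c$ divides $Nn$, and vanishes otherwise. This proves (12).

For $n=0$, the function $\tilde\lambda_\sigma(c,0)$ is odd and $N$-periodic in $c$. Its Dirichlet series at $s=0$ is therefore an algebraic multiple of $L(2,\chi)$.

Finally, for $m=0$ only $r=0$ contributes to (11), so $\kappa_2=\gamma_E-3+\ln\pi n-2\ln c$. The term $-2\ln c$ is produced by $\partial_s$ acting on $D_\sigma$, and (13) follows.
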